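\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Global Criteria for Rotation or Oscillation of a Self-propelled Particle\\ at Arbitrary Driving Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A self-propelled particle in an isotropic trap may settle on a circle or oscillate along a line. In the generic cubic model of this situation, the standard criterion for choosing between the two is a linear stability condition near the onset of motion. We construct a Lyapunov function that decides the outcome for almost every bounded trajectory, at any driving strength, whenever isotropic and radial friction do not compete. The construction extends to all seven coefficients of the model. For competing frictions in a harmonic trap, we derive an exact polynomial whose sign determines whether rotation gives way continuously to stable quasi-periodic motion.
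\end{abstract}

\maketitle

\section{INTRODUCTION}

An object that converts free energy into motion needs no built-in polarity, because it can select a direction by breaking symmetry~\cite{Ramaswamy}. Under confinement, such an object also selects the shape of its orbit. Droplets and camphor particles shuttle back and forth in one-dimensional geometries~\cite{oneD}. In an axisymmetric plane they can also circulate~\cite{Sumino2D,Camphor}, and a laser-heated droplet switches between the two motions as the laser intensity is changed~\cite{Takabatake}.

Koyano, Yoshinaga, and Kitahata described this selection by a cubic equation based on symmetry alone~\cite{KYK}. Near the onset of motion, they found that the sign of one combination of friction coefficients, $k-n+j$, determines whether rotation or oscillation is linearly stable. At finite driving they obtained the linear stability condition for rotation, and they observed bistability and quasi-periodic motion numerically. Their criterion was later applied to a camphor disk~\cite{Camphor}. The onset is a Hopf bifurcation with O(2) symmetry, whose degenerate cases have been classified locally~\cite{O2}.

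Two further results are closest to ours. Ikeda, Kitahata, and Koyano established the existence and stability of rotational, oscillatory, and quasi-periodic solutions of the same equation by Fenichel's theorem and averaging~\cite{IKK}, methods that require a small parameter. Kolon, Medynets, and Popovici proved global convergence to rotation for pure Rayleigh friction, using the energy minus the logarithm of the squared angular momentum~\cite{KMP}. That function does not cover position-dependent friction, which is what makes oscillation possible.

The aim of this article is to determine the selected motion without assuming weak driving or a nearby initial condition. By generalizing the function of ref.~\cite{KMP}, we obtain global criteria for both motions, eqs.~(\ref{R1}) and (\ref{O1}), and extend them to all cubic terms, eqs.~(\ref{R2}) and (\ref{O2c}). When the frictions compete, we determine exactly how rotation loses its stability, eq.~(\ref{QP}).

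\section{MODEL}

The position $\bm r=(x_1,x_2)$ obeys the equation of ref.~\cite{KYK},
\begin{equation}
\ddot{\bm r}=-\bm r+b\dot{\bm r}+c|\bm r|^2\bm r+k|\dot{\bm r}|^2\dot{\bm r}+h|\dot{\bm r}|^2\bm r+n|\bm r|^2\dot{\bm r}+j(\bm r\cdot\dot{\bm r})\bm r+p(\bm r\cdot\dot{\bm r})\dot{\bm r},
\label{model}
\end{equation}
with driving strength $b>0$. We put $m=h+p$ and
\[
u=|\bm r|^2,\quad w=|\dot{\bm r}|^2,\quad s=\bm r\cdot\dot{\bm r},\quad L=x_1\dot x_2-x_2\dot x_1,\quad \beta=b+kw+nu .
\]
Then $uw=s^2+L^2$, and eq.~(\ref{model}) gives the closed system
\begin{align}
\dot u&=2s,\nonumber\\
\dot s&=w-(1-cu-hw)u+(\beta+ps+ju)s,\label{red}\\
\dot w&=-2(1-cu-mw)s+2\beta w+2js^2,\nonumber
\end{align}
together with $\dot L=(\beta+ps)L$. We define
\[
H=e^{-mu}w+\Phi(u),\qquad \Phi(u)=\int_0^u(1-cy)e^{-my}\,dy,\qquad \Lambda=e^{-pu/2}L .
\]
Up to a factor and a constant, $H$ is the energy-like quantity of ref.~\cite{KYK}. Differentiation yields
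\begin{equation}
\dot H=2e^{-mu}(\beta w+js^2),\qquad \dot\Lambda=\beta\Lambda .
\label{balance}
\end{equation}
In particular, a solution with $L\neq0$ keeps its sense of circulation. A solution with $L=0$ stays on a line through the origin, where
\begin{equation}
\ddot x=-x+cx^3+mx\dot x^2+\left[b+k\dot x^2+(n+j)x^2\right]\dot x .
\label{line}
\end{equation}
By an oscillation we mean a nonconstant periodic solution of eq.~(\ref{line}). Convergence will always mean convergence to an orbit in phase space.

A rotation is a fixed point of eq.~(\ref{red}) with $u,w>0$, so that
\begin{equation}
s=0,\qquad\beta=0,\qquad(1+hu)w=(1-cu)u .
\label{circle}
\end{equation}
The Jacobian there is
\[
\begin{pmatrix}0&2&0\\-1+2cu+hw&ju&1+hu\\2nw&-2(1-cu-mw)&2kw\end{pmatrix}.
\]
The coefficients of its characteristic polynomial $\lambda^3+p_1\lambda^2+p_2\lambda+p_3$ satisfy
\begin{equation}
p_1p_2-p_3=-ju\,(p_2+4k^2w^2)-4w(1+hu)Q,\qquad Q=k(1-cu-mw)-n .
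\label{RH}
\end{equation}
If no eigenvalue has a positive real part, the Routh--Hurwitz criterion requires $p_2\ge0$ and $p_1p_2\ge p_3$. Hence a rotation with $cu<1$ has an unstable eigenvalue whenever $j\ge0$ and $Q>0$.

\section{GLOBAL ANALYSIS}

In this section $c=h=p=0$, so that $H=u+w$. With $\delta=n-k$ and $Y=b+nH$, we have $\beta=Y-\delta w$. On either side of $Y=0$ we define
\begin{equation}
V=\ln|L|-G(H),\qquad G'(H)=\frac{\delta}{2(b+nH)} .
\end{equation}
Equation~(\ref{balance}) gives $\dot V=\beta-\delta(\beta w+js^2)/Y$, that is,
\begin{equation}
\dot V=\frac{\beta^2+(k-n)\,j\,s^2}{b+nH}.
\label{key}
\end{equation}
This identity is exact. For $b=1$, $k=-1$, and $n=j=0$, $-2V$ is the function of ref.~\cite{KMP} up to a constant.

Let $k\neq n$ and $(k-n)j\ge0$, and suppose that the right side of eq.~(\ref{key}) vanishes during a time interval. Then $\beta=js=0$, so $H$ is constant. Since $\beta=b+kH+\delta u$, $u$ is constant too. Thus the only such solution is the rotation $u=w=-b/(k+n)$.

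We will repeatedly use LaSalle's principle: if a solution stays in a compact set on which a $C^1$ function is monotone along the flow, that function is constant on the limit set of the solution.

\subsection{Rotation}

Assume $k+n<0$, $\delta>0$, and $j\le0$, and take a solution with $L\neq0$. Note that $G$ is increasing in the region $Y>0$, and hence bounded below there.

If $n\ge0$, then $Y>0$ everywhere. As $H\to\infty$, $HG'(H)$ tends to $\delta/(2n)$, or to infinity if $n=0$. This limit exceeds $1$ because $k+n<0$. Since $|L|\le H/2$, we have $V\to-\infty$ as $H\to\infty$.

If $n<0$, then $\dot H\le-2\delta w^2$ in the region $Y\le0$. A solution remaining there would be bounded and would have $w\equiv0$ on its limit set. That set would be the origin, where $Y=b>0$, which is impossible. The solution therefore enters the bounded region $Y>0$. There $G=(\delta/2n)\ln Y$, so $V\to-\infty$ as $Y\to0$.

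In both cases the sets $\{Y>0,\ V\ge V_0\}$ are compact and exclude $L=0$. They are forward invariant by eq.~(\ref{key}), and LaSalle's principle shows that the limit set is the rotation. We have proved the first criterion.

\medskip\noindent\textbf{Criterion 1.} {\it Let $c=h=p=0$ and
\begin{equation}
k+n<0,\qquad k-n<0,\qquad j\le0 .
\label{R1}
\end{equation}
For every $b>0$, every solution with $L\ne0$ converges to rotation with radius $\sqrt{-b/(k+n)}$.}

\subsection{Oscillation}

Assume now $n<0$, $\delta<0$, and $j\ge0$, and put $H_2=-b/n$. Take a bounded solution other than the rest state, and let $\omega$ be its limit set in the variables $(u,s,w)$. The argument has four steps.

(i) {\it The solution eventually lies in $H>H_2$, and so does $\omega$.} We have $\dot H\ge2Yw+2|\delta|w^2$. Consequently, on bounded sets,
\begin{equation}
\begin{cases}
\dot H\ge0,\ \text{with equality only if } w=0, & H\le H_2,\\
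\dot H\ge-C\,(H-H_2), & H\ge H_2,
\end{cases}
\label{trap}
\end{equation}
for some constant $C$. A solution staying in $H\le H_2$ would converge to the origin by LaSalle's principle, although $H$ is positive and nondecreasing. Thus it enters $H>H_2$, and the second inequality keeps it there.

It follows that $H\ge H_2$ on $\omega$. If an orbit in $\omega$ had $H=H_2$ at some time, the second inequality would force $H=H_2$ at all earlier times. The first would then give $w\equiv0$, which holds only at the origin. Hence $H>H_2$ on $\omega$.

(ii) {\it Outside a set of initial conditions of measure zero, $L$ decays exponentially.} We may assume $L\neq0$. At late times $G(H)$ is bounded by (i), and $\dot V\le0$ because $Y<0$.

If $V$ is bounded below, so is $|L|$, and the solution converges to the rotation. The rotation has an unstable eigenvalue by eq.~(\ref{RH}). Every solution converging to it eventually lies on its local center-stable manifold, which has positive codimension~\cite{Shub}. The corresponding initial conditions form a null set. This remains true in the original phase space, since the map to $(u,s,w)$ is a submersion for $L\ne0$.

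Otherwise $V\to-\infty$, and $L=0$ on $\omega$. The right side of eq.~(\ref{key}) is continuous near $\omega$. Its integral over a unit time is negative on every orbit in $\omega$, because none of them is the rotation. By compactness, there is $\gamma>0$ with $V(t+1)-V(t)\le-\gamma$ for all large $t$. Hence $L$ decays exponentially.

(iii) {\it The solution approaches a fixed line.} Put $z=x_1+ix_2$ and $\Xi=z^2+\dot z^2$. For arbitrary coefficients, eq.~(\ref{model}) gives
\[
|\Xi|^2=(u+w)^2-4L^2,\qquad
\mathrm{Im}(\bar\Xi\dot\Xi)=2L\left[(cu+hw+js)(u-w)+2(\beta+ps)s\right].
\]
By (i) and (ii), $|\Xi|$ is eventually bounded away from zero and the derivative of $\arg\Xi$ is integrable. We rotate the axes so that $\arg\Xi\to0$. Then
\[
2(x_2^2+\dot x_2^2)=u+w-\mathrm{Re}\,\Xi\to0 .
\]

(iv) {\it The motion along this line becomes periodic.} The coordinate $x_1$ obeys eq.~(\ref{line}) up to terms that vanish as $t\to\infty$. We use Markus's theorem~\cite{Markus}: if the limit set of a bounded solution of an asymptotically autonomous planar system contains no equilibrium of the limit system, it is a union of closed orbits of that system. By (i), the theorem applies.

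Each closed orbit surrounds the origin and crosses the positive $x$ axis once. If the connected limit set contained more than one, the crossing points would fill an interval. Extend it to a maximal interval of points on closed orbits, and let $x_*$ be the lower end. By (i), $x_*>0$. The orbit through $x_*$ is bounded and stays away from the origin, so it returns to the axis by the Poincar\'e--Bendixson theorem. The return map is analytic near $x_*$ and is the identity on one side, hence on both sides. This contradicts maximality, so the limit set is a single closed orbit.

Boundedness is treated in Appendix A. We arrive at the second criterion.

\medskip\noindent\textbf{Criterion 2.} {\it Let $c=h=p=0$ and
\begin{equation}
n<0,\qquad k-n>0,\qquad j\ge0 .
\label{O1}
\end{equation}
For every $b>0$, every bounded solution, apart from a set of initial conditions of measure zero, converges to an oscillation along a fixed line. If also $k\le0$ and $n+j<0$, all solutions are bounded.}
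\medskip

These criteria have a simple physical meaning. By eq.~(\ref{balance}), isotropic friction changes $\ln|L|$ at the rate $\beta$, while its effect on the energy is weighted by the squared speed. For $k<n$, a particle of given energy is pumped where it is slow and damped where it is fast. When the energy budget balances, a net gain of angular momentum remains. For $k>n$, a net loss remains. Radial friction with $j<0$ removes energy without exerting a torque, and so it also favors rotation.

\section{ANALYSIS WITH ALL CUBIC TERMS}

We now allow arbitrary $c$, $h$, and $p$. The potential well may then have finite depth, so we work in
\[
\mathcal W=\Big\{cu<1,\ \ H<\sup_{y\ge0}\Phi(y)\Big\}.
\]
We assume that friction is dissipative at large amplitude and that pumping occurs only inside the well:
\begin{equation}
k,\ n,\ n+j<0,\qquad \{u,w\ge0:\ b+kw+\max(n,n+j)\,u\ge0\}\subset\mathcal W .
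\label{well}
\end{equation}
If $c\le0$ and $m\le0$, then $\mathcal W$ is the whole phase space and the inclusion holds for every $b$. Outside the triangle in eq.~(\ref{well}) we have $\dot H\le0$, because $s^2\le uw$. Hence every solution starting in $\mathcal W$ stays in a compact subset of it. The origin is the only rest state in $\mathcal W$.

In the $(u,w)$ quadrant, $\beta$ vanishes on the segment $\Sigma$ from $(0,-b/k)$ to $(-b/n,0)$. At these endpoints $H$ takes the values $H_1=-b/k$ and $H_2=\Phi(-b/n)$, and the affine function $Q$ of eq.~(\ref{RH}) takes the values
\begin{equation}
Q_1=k-n+(h+p)\,b,\qquad Q_2=k-n+\frac{k}{n}\,c\,b .
\label{Q12}
\end{equation}
There is exactly one fixed point on $\Sigma$. Indeed, $(1+hu)w-(1-cu)u$ is at most quadratic on $\Sigma$, positive at the first endpoint, and negative at the second.

Suppose that $Q_1Q_2>0$, so that $Q$ has one sign on $\Sigma$. Direct differentiation gives
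\begin{equation}
\frac{dH}{du}\Big|_{\Sigma}=\frac{e^{-mu}Q}{k},\qquad \frac{\partial\beta}{\partial u}\Big|_{H}=-Q .
\label{cross}
\end{equation}
Thus each level curve with $H$ between $H_1$ and $H_2$ meets $\Sigma$ once, transversally. On lower levels $\beta>0$, and on higher levels $\beta<0$.

The kinetic part $\kappa=e^{-mu}w=H-\Phi(u)$ decreases strictly with $u$ along a level curve. Let $\kappa_*(H)$ be its value at the intersection with $\Sigma$. This function is positive except for a simple zero at $H_2$. Beyond $H_1$ we extend it continuously by $\kappa_*=H+|H-H_1|$, which exceeds $\kappa$ there. By eq.~(\ref{cross}), throughout the side of $H_2$ that contains $H_1$, the product $\beta(\kappa_*-\kappa)$ has the sign of $-Q_1$ and vanishes only on $\Sigma$. On that side we define
\[
V=\ln|\Lambda|-G(H),\qquad G'(H)=\frac1{2\kappa_*(H)} .
\]
Equation~(\ref{balance}) gives
\begin{equation}
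\dot V=\frac{\beta(\kappa_*-\kappa)-je^{-mu}s^2}{\kappa_*}.
\label{key2}
\end{equation}
If $jQ_1\ge0$, the two terms cannot cancel. Their sum then vanishes during a time interval only if $\beta=js=0$. In that case $H$ is constant, which fixes the point of $\Sigma$, and the solution is the rotation.

First, let $Q_1,Q_2<0$ and $j\le0$, so that $H_1<H_2$. For $H\ge H_2$ we have $\dot H\le0$, with equality only if $w=0$. Every solution therefore enters $H<H_2$. There $\dot V\ge0$, and $G$ is bounded below and diverges to $+\infty$ at the simple zero of $\kappa_*$. The sets $\{V\ge V_0\}$ are again compact, and LaSalle's principle gives convergence to the rotation.

Second, let $Q_1,Q_2>0$ and $j\ge0$, so that $H_2<H_1$. The first line of eq.~(\ref{trap}) holds because $\beta>0$ for $H\le H_2$ and $w>0$. The second holds because $\dot H\ge2\beta\kappa$, and $\beta<0$ implies $\kappa<\kappa_*=O(H-H_2)$. Moreover, $\dot V\le0$ for $H>H_2$, and the rotation is unstable by eq.~(\ref{RH}). These are the properties used in steps (i)--(iv), which therefore apply with eq.~(\ref{key2}) in place of eq.~(\ref{key}).

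\medskip\noindent\textbf{Criterion 3.} {\it Assume eq.~(\ref{well}). Every solution in $\mathcal W$ with $L\neq0$ converges to rotation if
\begin{equation}
k-n+(h+p)b<0,\qquad k-n+\frac kn\,cb<0,\qquad j\le0 .
\label{R2}
\end{equation}
Almost every solution in $\mathcal W$ converges to an oscillation along a fixed line if}
\begin{equation}
k-n+(h+p)b>0,\qquad k-n+\frac kn\,cb>0,\qquad j\ge0 .
\label{O2c}
\end{equation}

\section{ANALYSIS OF THE TRANSITION TO QUASI-PERIODIC MOTION}

We return to $c=h=p=0$ with $k+n<0$, and now allow $k-n$ and $j$ to have opposite signs. With $r_0^2=-b/(k+n)$, we define
\[
K=kr_0^2,\qquad J=jr_0^2,\qquad T=2K+J,\qquad\Omega=1+\frac{KJ}{2},\qquad D=-b-2K .
\]
After rescaling the length, $K$, $J$, and $b$ are the independent parameters. We write $u=r_0^2(1+\xi)$ and $H=r_0^2(2+\eta)$, so that $\beta=K\eta+D\xi$. Equation~(\ref{red}) becomes
\begin{align}
\ddot\xi-J\dot\xi+4\xi-2\eta&=(\beta+J\xi)\dot\xi\equiv f,\nonumber\\
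\dot\eta-2\beta&=2\beta(\eta-\xi)+\tfrac12J\dot\xi^2\equiv g .
\label{quad}
\end{align}
The linear part has the characteristic polynomial
\begin{equation}
P(\lambda)=\lambda^3-T\lambda^2+4\Omega\lambda+4b .
\label{char}
\end{equation}
Rotation is linearly stable exactly when $T<0$ and $b<b_c\equiv-T\Omega$, which is the condition found in ref.~\cite{KYK}. On the boundary of this region $\Omega>0$, and the eigenvalues are $T$ and $\pm2i\sqrt\Omega$. The complex pair crosses the imaginary axis with $\mathrm{Re}\,(d\lambda/db)=2/(4\Omega+T^2)$.

What happens at this boundary depends on the cubic coefficient $\Gamma$ of the normal form $\dot A=\lambda A+\Gamma|A|^2A+\cdots$, where $\xi=A+\bar A+\cdots$. Because eq.~(\ref{quad}) is only quadratic, $\Gamma$ can be found in closed form. Appendix B gives
\begin{equation}
\mathrm{Re}\,\Gamma=-\frac{2J\,\Pi}{(4\Omega+T^2)(16\Omega+T^2)},
\label{Gamma}
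\end{equation}
where
\begin{align}
\Pi={}&4(8\Omega^2-2\Omega-1)K^4-4(14\Omega^3-29\Omega^2+24\Omega-5)K^2\nonumber\\
&-2(8\Omega^3-14\Omega^2+13\Omega-3)KJ-(2\Omega^3-15\Omega^2+8\Omega+1)J^2 .
\label{Pi}
\end{align}
For $J\Pi\ne0$, the Hopf bifurcation theorem~\cite{Kuznetsov} yields a unique small periodic orbit of eq.~(\ref{quad}), on the side of the boundary where
\begin{equation}
|A|^2\simeq\frac{(16\Omega+T^2)(b-b_c)}{J\Pi}
\end{equation}
is positive. Since $T<0$, the orbit is stable exactly when $\mathrm{Re}\,\Gamma<0$. Along it, the radius and the angular velocity $L/u$ are periodic, so the particle traces a rosette. Following ref.~\cite{KYK}, we call this motion quasi-periodic, although the rosette closes if its two frequencies are commensurate.

\medskip\noindent\textbf{Criterion 4.} {\it Let $c=h=p=0$. Near any point of the stability boundary of rotation, for any $b>0$,
\begin{equation}
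\begin{cases}
j\Pi>0:&\text{stable quasi-periodic motion branches off where rotation is unstable,}\\
j\Pi<0:&\text{unstable quasi-periodic motion branches off where rotation is stable.}
\end{cases}
\label{QP}
\end{equation}
The transition is continuous in the first case and discontinuous in the second.}

\section{DISCUSSION AND APPLICATION}

We first compare the results with the weakly nonlinear criterion, which uses the sign of $(k-n)+j$. Criteria 1 and 2 show that this sign remains decisive, globally and for all $b$, when $k\ne n$ and the two terms do not compete. In particular, consider
\[
\ddot{\bm r}=-\bm r+(b+k|\dot{\bm r}|^2+n|\bm r|^2)\dot{\bm r},\qquad k,n\le0,\quad k+n<0 .
\]
Here the selection problem is completely solved. Almost every solution converges to rotation if $k<n$, and to oscillation if $k>n$. For $k=n$, every harmonic ellipse with $H=-b/k$ is a solution. This family includes the two-dimensional Rayleigh ($n=0$) and van der Pol ($k=0$) equations. Criterion 1 also covers parameters with $n+j>0$, for which ref.~\cite{KYK} reported diverging trajectories. Under eq.~(\ref{R1}), only exactly collinear solutions can diverge, and every other excursion is a transient.

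Second, the sign conditions cannot simply be dropped. Let $k<0$ and $k+n<0$. Equation~(\ref{char}) shows that, at large $b$, rotation is unstable for $j>0$ and stable for $j<0$. The conditions on $j$ are therefore necessary for criteria valid at all $b$. Nor can $k-n<0$ in eq.~(\ref{R1}) be replaced by $k-n+j<0$. For $k=0$ the stability boundary is $j=n<0$, where $\Pi=4J^2$. By Criterion 4, a quasi-periodic solution then exists for $j$ slightly below $n$, although $k-n+j<0$.

Third, the coefficients $c$, $h$, and $p$, which drop out of the weakly nonlinear criterion, can reverse the outcome. Take $j=0$, $n<k<0$, $c<0$, and $h+p<0$, and put
\[
b_1=\frac{k-n}{|h+p|},\qquad b_2=\frac{n(k-n)}{k|c|}.
\]
By Criterion 3, almost every solution converges to oscillation for $b<\min(b_1,b_2)$ and to rotation for $b>\max(b_1,b_2)$. If $kc=n(h+p)$, the two values coincide and give the exact switching point. Thus the driving strength alone can switch the motion, which qualitatively resembles the experiment of ref.~\cite{Takabatake}.

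Finally, Criterion 4 agrees with three numerical observations in ref.~\cite{KYK}, all made at $k=-5$. Solving $b=-T\Omega$ for the threshold with $n<0$ and inserting it into eq.~(\ref{Pi}) gives the following.
\begin{center}
\begin{tabular}{cccccl}
\hline
$\ b\ $&$\ j\ $&threshold $n$&$\Omega$&sign of $j\Pi$&reported in ref.~\cite{KYK}\\
\hline
$1$&$1$&$-3.70$&$0.967$&$-$&bistability\\
$1$&$-1$&$-6.22$&$1.020$&$+$&quasi-periodic motion\\
$2$&$1$&$-2.32$&$0.813$&$+$&quasi-periodic motion\\
\hline
\end{tabular}
\end{center}
The first and third rows have the same $k$ and $j$, so the finite value of $b$ is essential. For weak driving, $\Pi\simeq4(J^2-2KJ-4K^2)$, which changes sign at $j/k=1\pm\sqrt5$. For $j\to0$ at fixed $b$, we have $K\to-b/2$ and $\Pi\to b^2(5b^2-16)/4$. These two limits are accessible to perturbation methods such as those of refs.~\cite{O2,IKK}, and we claim no priority for them. Equation~(\ref{Pi}) holds on the entire boundary.

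\section{SUMMARY}

We constructed a Lyapunov function for the cubic model of a self-propelled particle in an axisymmetric plane. It gives criteria for rotation and oscillation that need neither weak driving nor a nearby initial condition, and it accommodates all seven coefficients. For competing frictions with $c=h=p=0$, we obtained the exact condition for a continuous transition from rotation to quasi-periodic motion. That last result is local to the stability boundary. The global dynamics for competing frictions, and for $Q_1Q_2\le0$, is not determined here.

\section*{Appendix A: Boundedness in Criterion 2}

Let $j\ge0$ and $q=n+j<0$. Then $\dot H\le2w(b+kw+qu)$, which proves boundedness for $k<0$. For $k=0$, put
\[
\psi(u)=-2b-1-\frac{qu}2,\qquad W=H+\psi(u)s-\frac12\int_0^u\psi(y)(b+qy)\,dy .
\]
Using $\dot s=w-u+(b+qu)s$ and $s^2\le uw$, we find
\[
\dot W\le-\Big(1+\frac{|q|u}{2}\Big)w+(2b+1)u-\frac{|q|u^2}{2},
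\]
which is negative outside a compact set. The last term of $W$ grows as $q^2u^3/12$, while $|\psi s|\le\frac45w+\frac5{16}\psi^2u$ and $\frac5{16}\psi^2u\sim\frac5{64}q^2u^3$. Since $5/64<1/12$, $W\to\infty$ as $u+w\to\infty$. All solutions are therefore bounded.

\section*{Appendix B: Derivation of Eq.~(\ref{Gamma})}

Set $b=b_c$ and $\nu=i\sqrt\Omega$. We use $\nu^2=-\Omega$, $KJ=2(\Omega-1)$, and $D=J(\Omega+K^2)$ throughout. On the center manifold we expand
\[
\xi=(A+\xi_2A^2+\text{c.c.})+\xi_0|A|^2+\cdots,
\]
and similarly for $\eta$, $\beta$, $f$, and $g$. The subscripts $1$, $0$, $2$, and $3$ denote the coefficients of $A$, $|A|^2$, $A^2$, and $|A|^2A$, respectively.

At first order, eq.~(\ref{quad}) gives
\[
\eta_1=-J(\nu+K),\qquad\beta_1=\nu\eta_1=J\bar B,\qquad B\equiv\Omega+K\nu .
\]
At order $|A|^2$ we have $f_0=-4KJ\Omega$ and $g_0=0$. Hence
\[
\beta_0=0,\qquad\xi_0=-\frac{2K^2J}{T},\qquad\eta_0=2\xi_0+2KJ\Omega .
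\]
At order $A^2$ the equations are
\begin{align}
(4-16\Omega-4J\nu)\xi_2-2\eta_2&=f_2=2J\left[(\Omega+1)\nu+K\Omega\right],\nonumber\\
4\nu\eta_2-2\beta_2&=g_2=2J\left[\{(2\Omega-1)K-\Omega J\}\nu-2\Omega(2\Omega-1)\right].
\label{second}
\end{align}
With $\beta_2=K\eta_2+D\xi_2$, they give
\[
\xi_2=\frac{J(\Omega R_0-R_1\nu)}{3\Omega(4\nu-T)},\qquad R_0=6\Omega+K^2,\qquad R_1=(3\Omega-2)K-\Omega J .
\]
The resonant cubic terms are
\begin{align*}
f_3&=2\nu\left[J\xi_0-\beta_2+J(2B+1)\xi_2\right],\\
g_3&=2\left[J\bar B(\eta_0-\xi_0)+(\bar\eta_1-1)\beta_2+JB(\eta_2-\xi_2)\right]+8J\Omega\xi_2 .
\end{align*}
Equation~(\ref{quad}) implies $P(d/dt)\,\xi=(d/dt-2K)f+2g$. Its $|A|^2A$ component is $P'(2\nu)\Gamma=2(\nu-K)f_3+2g_3$, where $P'(2\nu)=-4(2\Omega+T\nu)$. Therefore $\Gamma=-N/(2\Omega+T\nu)$, with
\[
N=J\left[\bar B(\eta_0-\xi_0)-B\xi_0\right]+E\beta_2+JB\eta_2+2J(2\Omega-B-B^2)\xi_2
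\]
and $E=(K+J)\nu-KJ/2$.

We eliminate $\beta_2$ and then $\eta_2$ by eq.~(\ref{second}), noting that $2\nu E+JB=-T\Omega$. The result is
\[
N=J(S_0+S_1\nu)+2(\Omega M_0+M_1\nu)\xi_2,
\]
where
\begin{align*}
S_0&=\Omega\left[4\Omega(\Omega-1)+(4\Omega-1)K^2-\Omega J^2\right],& M_0&=(10\Omega-4)K+3\Omega J,\\
S_1&=(4\Omega^2+\Omega+1)K+4\Omega^2J+4K^3J/T,& M_1&=J(\Omega J-K).
\end{align*}
For real $a$ and $a'$, the real part of $(a+a'\nu)/(2\Omega+T\nu)$ is $(2a+Ta')/(4\Omega+T^2)$. Consequently,
\begin{equation}
\mathrm{Re}\,\Gamma=-\frac{J}{4\Omega+T^2}\left[2S_0+TS_1-\frac{4TU_0+\frac23(T^2-8\Omega)U_1}{16\Omega+T^2}\right],
\label{last}
\end{equation}
where $U_0=\Omega R_0M_0+R_1M_1$ and $U_1=R_0M_1-R_1M_0$. Expanding gives
\begin{align*}
2S_0+TS_1={}&(16\Omega^2+8\Omega-6)K^2+2\Omega^2J^2+(\Omega-1)(32\Omega^2+2\Omega+2),\\
U_1/3={}&-(10\Omega^2-10\Omega+2)K^2+3\Omega^2J^2+2\Omega(\Omega-1)(\Omega-2),\\
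TU_0={}&(20\Omega^2-8\Omega)K^4+(152\Omega^3-100\Omega^2+28\Omega-8)K^2-\Omega^2J^4\\
&+(20\Omega^3-4\Omega^2+2\Omega)J^2+(\Omega-1)(228\Omega^3-104\Omega^2+28\Omega-8).
\end{align*}
With $T^2=4K^2+J^2+8(\Omega-1)$, the bracket in eq.~(\ref{last}) equals $2\Pi/(16\Omega+T^2)$. This proves eq.~(\ref{Gamma}).

\begin{thebibliography}{99}
\bibitem{Ramaswamy} S. Ramaswamy, Annu. Rev. Condens. Matter Phys. {\bf 1}, 323 (2010).
\bibitem{oneD} Y. Hayashima, M. Nagayama, and S. Nakata, J. Phys. Chem. B {\bf 105}, 5353 (2001); Y. Sumino, N. Magome, T. Hamada, and K. Yoshikawa, Phys. Rev. Lett. {\bf 94}, 068301 (2005).
\bibitem{Sumino2D} Y. Sumino and K. Yoshikawa, Chaos {\bf 18}, 026106 (2008).
\bibitem{Camphor} Y. Koyano, N. J. Suematsu, and H. Kitahata, Phys. Rev. E {\bf 99}, 022211 (2019); arXiv:1806.04961.
\bibitem{Takabatake} F. Takabatake, K. Yoshikawa, and M. Ichikawa, J. Chem. Phys. {\bf 141}, 051103 (2014).
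\bibitem{KYK} Y. Koyano, N. Yoshinaga, and H. Kitahata, J. Chem. Phys. {\bf 143}, 014117 (2015); arXiv:1411.2409.
\bibitem{O2} M. Golubitsky and M. Roberts, J. Differential Equations {\bf 69}, 216 (1987); J. D. Crawford and E. Knobloch, Physica D {\bf 31}, 1 (1988).
\bibitem{IKK} K. Ikeda, H. Kitahata, and Y. Koyano, ``Existence and stability of a quasi-periodic two-dimensional motion of a self-propelled particle,'' Jpn. J. Ind. Appl. Math. {\bf 41} (2024).
\bibitem{KMP} C. Kolon, C. Medynets, and I. Popovici, ``On the stability of rotating states for second-order self-propelled swarms,'' arXiv:2105.11419, Sec.~1.1.
\bibitem{Shub} M. Shub, {\it Global Stability of Dynamical Systems} (Springer, New York, 1987), Theorem III.7.
\bibitem{Markus} L. Markus, ``Asymptotically autonomous differential systems,'' in {\it Contributions to the Theory of Nonlinear Oscillations}, Vol.~III (Princeton University Press, Princeton, 1956), p.~17.
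\bibitem{Kuznetsov} Yu. A. Kuznetsov, {\it Elements of Applied Bifurcation Theory}, 3rd ed. (Springer, New York, 2004), Chaps.~3 and 5.
\end{thebibliography}

\end{document}
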